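\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cspn}{\operatorname{\overline{span}}}
\newcommand{\sca}[1]{\langle #1 \rangle}
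\newcommand{\un}[1]{{\underline{#1}}}
\newcommand{\foral}{\text{ for all }}

\begin{document}

\title[A short proof of higher rank gauge invariant uniqueness]{A short proof of the Gauge Invariant Uniqueness Theorem for strong compactly aligned product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Gauge Invariant Uniqueness Theorem of Dor-On and Kakariadis for strong compactly aligned product systems over $\mathbb{Z}_+^N$.
Uniqueness follows from one induction on the cores, in which an element is shown to lie in a C*-algebra that it annihilates.
The embedding of the coefficients is read off the ordinary Fock representation.

Only basic facts on C*-algebras and Hilbert modules are assumed.
The same argument shows that the Cuntz-Nica-Pimsner algebra is co-universal and that it agrees with the algebra of Sims and Yeend.
\end{abstract}

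\maketitle

\section{Introduction}

\subsection{Rank one origins}

To recognise a universal C*-algebra in a concrete model, one needs to know which of its representations are faithful.
For Cuntz-Krieger algebras, an Huef and Raeburn \cite{HR97} found a test that involves only the coefficients and an action of the circle.
Tests of this kind are called \emph{Gauge Invariant Uniqueness Theorems} (GIUT).
Katsura \cite{Kat04} obtained one for every C*-correspondence, after identifying the ideal on which Pimsner's covariance relation \cite{Pim97} should be imposed.
Kakariadis \cite{Kak16} later reduced the proof to a short induction on the cores; see also Frei \cite{Fre23}.

\subsection{Higher rank developments}

Fowler \cite{Fow02} passed from single correspondences to compactly aligned product systems and their Nica-covariant representations.
Sims and Yeend \cite{SY10} defined Cuntz-type quotients in this setting, and the uniqueness theory was developed by Carlsen, Larsen, Sims and Vittadello \cite{CLSV11}.
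Sehnem \cite{Seh19} extended it to arbitrary submonoids of groups.
The relations in these works involve arbitrarily large finite families of fibers.

Dor-On and Kakariadis \cite{DK21} showed that much less is needed for a strong compactly aligned product system $X$ over $\bZ_+^N$ with coefficients in $A$.
They attach an explicit ideal $\I_F$ of $A$ to every non-empty $F \subseteq \{1, \dots, N\}$, and define $\NO(X)$ as the universal C*-algebra of the Nica-covariant representations that satisfy
\[
\sum_{\un{n} \leq \un{1}_F} (-1)^{|\un{n}|} \psi_{\un{n}}(\phi_{\un{n}}(a)) = 0 \quad \foral F \text{ and all } a \in \I_F.
\]
These are the \emph{CNP-representations}; full definitions are given in Section \ref{S:pre}.
This description is the starting point for the classification of gauge-invariant ideals by Bilich \cite{Bil23} and by Dessi and Kakariadis \cite{DeK23}.

\subsection{Main goal}

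Our aim is a simpler proof of the main result of \cite{DK21}, which is Theorem 4.2 there.

\medskip

\noindent
{\bf Theorem \ref{T:GIUT}.} ($\bZ_+^N$-GIUT)
\emph{Let $X$ be a strong compactly aligned product system over $\bZ_+^N$.
A CNP-representation $(\pi,t)$ induces a faithful representation of $\NO(X)$ if and only if $\pi$ is injective and $(\pi,t)$ admits a gauge action.}

\medskip

The proof in \cite{DK21} has three parts.
Certain equations in the cores are solved by a calculus of projections, obtained as weak* limits of approximate identities.
The summands of an element of the kernel are then eliminated, one minimal multi-index at a time.
Finally, the embedding $A \hookrightarrow \NO(X)$ is imported from the augmented Fock space construction of \cite{SY10}.
Here we dispense with the projections and with the elimination, and we prove the embedding directly.
We use no result of \cite{DK21} and no earlier uniqueness or embedding theorem, even in rank one.

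\subsection{Structure of the paper}

Section \ref{S:pre} contains definitions and routine facts.
The proof consists of Proposition \ref{P:solve} in Section \ref{S:pol} and Propositions \ref{P:embed} and \ref{P:max} in Section \ref{S:GIUT}.
We end by deducing co-universality and the identification with the Sims-Yeend algebra.

\subsection{The induction}

Let $f$ be an element of the core $\B_{[\un{0},\un{m}]}$ that vanishes in some representation with $\pi$ injective.
We look at $f$ inside $\NO(X)$.
Compressing $f^*f$ in a direction $i \in \supp \un{m}$ lowers $\un{m}$, so by induction $f$ annihilates the fiber $X_\Bi$.
This holds in all such directions, and so $f$ annihilates the C*-algebra $\B_{(\un{0},\un{m}]}$ spanned by the terms of non-zero degree.
But the CNP-relations absorb the constant term of $f$ into that same algebra.
Hence $ff^* = 0$.

\subsection{Connections with earlier work}

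The closest predecessor of this induction is the rank one proof in \cite{Kak16}.
It concludes by using that the compacts on the generating fiber contain an approximate identity for $\B_{(0,m]}$.
No single generating fiber has this property in higher rank, as the trivial system over $\bZ_+^2$ already shows.
In \cite[Corollary 4.7]{DK21} the rank one step is applied only after a whole face of summands has been eliminated.
Our contribution is to replace the approximate identity by annihilation in all directions at once.
The individual summands of non-zero degree then never have to be examined.

Proposition \ref{P:solve} is \cite[Proposition 3.4]{DK21} with a shorter proof.
We keep from \cite{DK21} the compression argument for invariance, and from \cite{Kak16, DK21} the Cauchy net that detects compactness.
Proposition \ref{P:embed} condenses known ideas.
The modules $Z_\ell$ are instances of those of Sehnem \cite[Section 3.1]{Seh19}, the choice of a maximal degree is due to Sims and Yeend \cite[Section 3]{SY10}, and the alternating sum is computed as in \cite[Proposition 4.1]{DK21}.
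Both \cite{SY10} and \cite{Seh19} build a new representation on an enlarged module.
We only restrict the usual Fock operators to subspaces, which need not be invariant.

\section{Preliminaries}\label{S:pre}

\subsection{Notation}

Put $[N] = \{1, \dots, N\}$, and let $\Bi$ be the $i$-th generator of $\bZ_+^N$.
The order and the lattice operations on $\bZ_+^N$ are coordinatewise.
We write $|\un{n}| = \sum_i n_i$, $\supp \un{n} = \{i \mid n_i \neq 0\}$, $\un{1}_F = \sum_{i \in F} \Bi$ and $\un{1} = \un{1}_{[N]}$.
The notation $\un{n} \perp F$ means that $\supp \un{n} \cap F = \emptyset$.
Ideals are closed and two-sided unless stated otherwise, and $I^\perp$ is the annihilator of an ideal $I$.
For Hilbert modules we follow \cite{Lan95}, writing $\L Y$ and $\K Y$ for the adjointable and the compact operators on $Y$.

\subsection{Product systems}

A \emph{product system} $X$ consists of C*-correspondences $X_{\un{n}}$ over $A$, for $\un{n} \in \bZ_+^N$, with $X_{\un{0}} = A$, and an associative multiplication $X_{\un{n}} \times X_{\un{m}} \to X_{\un{n}+\un{m}}$.
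The multiplication is given by the module actions when one degree is zero, and it induces a unitary equivalence $X_{\un{n}} \otimes_A X_{\un{m}} \simeq X_{\un{n}+\un{m}}$ when $\un{n} \neq \un{0}$.
The left actions $\phi_{\un{n}} \colon A \to \L X_{\un{n}}$ are not assumed to be injective, non-degenerate or by compacts.

For $\un{0} \neq \un{n} \leq \un{m}$, define $\iota_{\un{n}}^{\un{m}} \colon \L X_{\un{n}} \to \L X_{\un{m}}$ by $\iota_{\un{n}}^{\un{m}}(S)(\xi\eta) = (S\xi)\eta$.
We identify $\K X_{\un{0}}$ with $A$ and put $\iota_{\un{0}}^{\un{m}} = \phi_{\un{m}}$.
Thus $\iota_{\un{n}}^{\un{m}} \circ \phi_{\un{n}} = \phi_{\un{m}}$ whenever $\un{n} \leq \un{m}$.
The system is \emph{compactly aligned} if
\[
k \vee k' := \iota_{\un{n}}^{\un{n} \vee \un{m}}(k)\, \iota_{\un{m}}^{\un{n} \vee \un{m}}(k') \in \K X_{\un{n} \vee \un{m}} \quad \foral k \in \K X_{\un{n}},\ k' \in \K X_{\un{m}}.
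\]
It is \emph{strong compactly aligned} if in addition
\begin{equation}\label{eq:sca}
\iota_{\un{n}}^{\un{n} \vee \Bi}(\K X_{\un{n}}) \subseteq \K X_{\un{n} \vee \Bi} \quad \foral \un{n} \neq \un{0} \text{ and } i \in [N].
\end{equation}
This is the condition of \cite[Definition 2.2]{DK21}, since \eqref{eq:sca} is trivial for $i \in \supp \un{n}$.
\emph{From now on $X$ is a fixed strong compactly aligned product system.}

\subsection{Representations}

A \emph{representation} $(\pi,t)$ of $X$ in a C*-algebra is a family of linear maps $t_{\un{n}}$ on $X_{\un{n}}$, where $t_{\un{0}} = \pi$ is a $*$-homomorphism, such that
\[
t_{\un{n}}(\xi) t_{\un{m}}(\eta) = t_{\un{n}+\un{m}}(\xi\eta)
\quad\text{and}\quad
t_{\un{n}}(\xi)^* t_{\un{n}}(\xi') = \pi(\sca{\xi,\xi'}).
\]
It induces $*$-homomorphisms $\psi_{\un{n}}$ on $\K X_{\un{n}}$ with $\psi_{\un{n}}(\theta_{\xi,\eta}) = t_{\un{n}}(\xi) t_{\un{n}}(\eta)^*$ and $\psi_{\un{0}} = \pi$.
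They are isometric when $\pi$ is injective.
The representation is \emph{Nica-covariant} if
\[
\psi_{\un{n}}(k) \psi_{\un{m}}(k') = \psi_{\un{n} \vee \un{m}}(k \vee k') \quad \foral k \in \K X_{\un{n}},\ k' \in \K X_{\un{m}}.
\]
Let $\NT(X)$ be the C*-algebra generated by the universal Nica-covariant representation $(\pi_u,t_u)$, and let $\pi \times t \colon \NT(X) \to \ca(\pi,t)$ be the map induced by a Nica-covariant $(\pi,t)$.
An ideal $\fK$ of $\NT(X)$ \emph{meets $A$ trivially} if $\pi_u^{-1}(\fK) = \{0\}$.

A \emph{gauge action} for $(\pi,t)$ is a point-norm continuous action $\beta$ of $\bT^N$ on $\ca(\pi,t)$ with $\beta_{\un{z}}(t_{\un{n}}(\xi)) = \un{z}^{\un{n}} t_{\un{n}}(\xi)$ for all $\un{n}$ and $\xi \in X_{\un{n}}$.
The universal representation has one.
Hence a Nica-covariant $(\pi,t)$ has one exactly when $\ker(\pi \times t)$ is gauge-invariant.

The \emph{Fock representation} $(\sigma,s)$ acts on $\F(X) = \bigoplus_{\un{m}} X_{\un{m}}$ by $s_{\un{n}}(\xi)\eta = \xi\eta$.
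The adjoint $s_{\un{n}}(\xi)^*$ maps $X_{\un{m}}$ into $X_{\un{m}-\un{n}}$ if $\un{n} \leq \un{m}$, and to zero otherwise.
A check on rank one operators gives
\begin{equation}\label{eq:Fock}
\psi^s_{\un{n}}(k)|_{X_{\un{m}}} =
\begin{cases}
\iota_{\un{n}}^{\un{m}}(k) & \text{if } \un{n} \leq \un{m},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
In particular $(\sigma,s)$ is Nica-covariant, and we put $\Lambda = \sigma \times s$.

\begin{definition}[{\cite{DK21}}]
For $\emptyset \neq F \subseteq [N]$ let
\begin{align*}
\J_F & = \Big(\bigcap_{i \in F} \ker \phi_\Bi\Big)^\perp \cap \bigcap_{\un{n} \leq \un{1}} \phi_{\un{n}}^{-1}(\K X_{\un{n}}),\\
\I_F & = \{a \in \J_F \mid \sca{X_{\un{r}}, a X_{\un{r}}} \subseteq \J_F \foral \un{r} \perp F\}.
\end{align*}
The \emph{CNP-ideal} $\fI$ of $\NT(X)$ is generated by the elements
\[
\Delta_F(a) = \sum_{\un{n} \leq \un{1}_F} (-1)^{|\un{n}|} \psi_{u,\un{n}}(\phi_{\un{n}}(a)), \qquad \emptyset \neq F \subseteq [N],\ a \in \I_F.
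\]
A \emph{CNP-representation} is a Nica-covariant $(\pi,t)$ with $\fI \subseteq \ker(\pi \times t)$, and the \emph{Cuntz-Nica-Pimsner algebra} is $\NO(X) = \NT(X)/\fI$.
\end{definition}

The ideal $\fI$ is gauge-invariant, because its generators are fixed by the gauge action.

\subsection{The cores}

Let $(\pi,t)$ be Nica-covariant.
Put $T_{\un{n}} = t_{\un{n}}(X_{\un{n}})$ and $C_{\un{n}} = \psi_{\un{n}}(\K X_{\un{n}}) = \cspn T_{\un{n}} T_{\un{n}}^*$.
The \emph{cores} are
\[
B_{[\un{0},\un{m}]} = \cspn\{C_{\un{n}} \mid \un{n} \leq \un{m}\}
\quad\text{and}\quad
B_{(\un{0},\un{m}]} = \cspn\{C_{\un{n}} \mid \un{0} \neq \un{n} \leq \un{m}\}.
\]
We write $\B$ instead of $B$ for the universal representation.
Since $C_{\un{n}} C_{\un{r}} \subseteq C_{\un{n} \vee \un{r}}$, the first core is a C*-algebra and the second is an ideal of it.
The sum of a C*-subalgebra and an ideal is closed, so $B_{[\un{0},\un{m}]} = \pi(A) + B_{(\un{0},\un{m}]}$.

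We recall Fowler's reordering rule \cite[Proposition 5.10]{Fow02} with its proof.
Let $\un{w} = \un{n} \vee \un{r}$.
We have $T_{\un{n}} \subseteq \cspn C_{\un{n}} T_{\un{n}}$ and $T_{\un{n}}^* T_{\un{w}} \subseteq \overline{T_{\un{w}-\un{n}}}$, and likewise for $\un{r}$.
Hence
\[
T_{\un{r}}^* T_{\un{n}} \subseteq \cspn T_{\un{r}}^* C_{\un{w}} T_{\un{n}} \subseteq \cspn T_{\un{w}-\un{r}} T_{\un{w}-\un{n}}^*.
\]
It follows that the sets $T_{\un{n}} T_{\un{r}}^*$ span a dense subspace of $\ca(\pi,t)$, and that $T_{\un{r}}^* C_{\un{n}} T_{\un{r}} \subseteq C_{(\un{n} \vee \un{r}) - \un{r}}$.
For $\un{m} \neq \un{0}$ and $F = \supp \un{m}$ we therefore have
\begin{align}
T_\Bi^* \, B_{[\un{0},\un{m}]} \, T_\Bi & \subseteq B_{[\un{0},\un{m}-\Bi]} \quad \text{for } i \in F, \label{eq:lower}\\
T_{\un{r}}^* \, B_{(\un{0},\un{m}]} \, T_{\un{r}} & \subseteq B_{(\un{0},\un{m}]} \quad \text{for } \un{r} \perp F. \label{eq:perp}
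\end{align}
Moreover, if $\un{0} \neq \un{n} \leq \un{m}$ then $X_{\un{n}} = \cspn X_\Bi X_{\un{n}-\Bi}$ for some $i \in F$, and so
\begin{equation}\label{eq:right}
B_{(\un{0},\un{m}]} \subseteq \cspn \{T_\Bi \, \ca(\pi,t) \mid i \in F\}.
\end{equation}

The next statement is the usual reduction to the cores.

\begin{proposition}\label{P:cores}
A gauge-invariant ideal $\fK$ of $\NT(X)$ is generated by its intersections with the cores $\B_{[\un{0},\un{m}]}$.
\end{proposition}

\begin{proof}
These intersections generate a gauge-invariant ideal $\fK' \subseteq \fK$.
Let $E$ be the average over the gauge action.
Its range is the closure of the increasing union of the C*-algebras $\B_{[\un{0},\ell\un{1}]}$, for $\ell \geq 1$.
An ideal of such an inductive limit is the closure of the union of its intersections with the terms, so $E(\fK) \subseteq \fK'$.
Thus $E(f^*f) \in \fK'$ for $f \in \fK$.
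Averaging is faithful on $\NT(X)/\fK'$, and hence $f \in \fK'$.
\end{proof}

\section{Solving polynomial equations}\label{S:pol}

The following proposition is the only place where \eqref{eq:sca} is used.

\begin{proposition}\label{P:solve}
Let $(\pi,t)$ be Nica-covariant with $\pi$ injective, and let $\un{m} \neq \un{0}$ have support $F$.
If $\pi(a) \in B_{(\un{0},\un{m}]}$ then $a \in \I_F$.
\end{proposition}

\begin{proof}
By \eqref{eq:perp}, every element of $\sca{X_{\un{r}}, a X_{\un{r}}}$ with $\un{r} \perp F$ satisfies the same hypothesis as $a$.
So it is enough to prove that $a \in \J_F$.

If $b \in \bigcap_{i \in F} \ker \phi_\Bi$, then $\pi(b) T_\Bi = \{0\}$ for all $i \in F$.
By \eqref{eq:right} we get $\pi(ba) = 0$, and so $ba = 0$.
Thus $a \in (\bigcap_{i \in F} \ker \phi_\Bi)^\perp$.

Now fix $i \in [N]$ and a contractive approximate identity $(e_\lambda)$ of $\K X_\Bi$.
Let $\un{n} \neq \un{0}$, $k \in \K X_{\un{n}}$ and $\un{w} = \un{n} \vee \Bi$.
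The contractions $\iota_\Bi^{\un{w}}(e_\lambda)$ tend pointwise to the identity of $X_{\un{w}}$, and $\iota_{\un{n}}^{\un{w}}(k)$ is compact by \eqref{eq:sca}.
Hence
\[
\psi_\Bi(e_\lambda) \psi_{\un{n}}(k) = \psi_{\un{w}}\big(\iota_\Bi^{\un{w}}(e_\lambda)\, \iota_{\un{n}}^{\un{w}}(k)\big)
\]
converges in norm.
As $(e_\lambda)$ is bounded, $\psi_\Bi(e_\lambda) g$ converges in norm for every $g \in B_{(\un{0},\un{m}]}$.
Take $g = \pi(a)$.
Since $\psi_\Bi$ is isometric, the net $(e_\lambda \phi_\Bi(a))$ is Cauchy in $\K X_\Bi$.
Its pointwise limit is $\phi_\Bi(a)$, which is therefore compact.
Repeated use of \eqref{eq:sca} gives $\phi_{\un{n}}(a) \in \K X_{\un{n}}$ for all $\un{n} \leq \un{1}$.
\end{proof}

\section{The CNP-ideal and the Gauge Invariant Uniqueness Theorem}\label{S:GIUT}

\subsection{Embedding the coefficients}

Let $\ell \geq 1$ be an integer.
Call a vector $\xi \in X_{\un{m}}$ \emph{$\ell$-terminal} if
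\[
\sca{\xi,\xi} \in \ker \phi_\Bi \quad \text{for every } i \text{ with } m_i < \ell.
\]
Let $Z_\ell \subseteq \F(X)$ be the closed span of the $\ell$-terminal vectors of all degrees.
These spaces form a decreasing sequence of Hilbert submodules.

For $S \in \L\F(X)$ we have $\sca{S\xi,S\xi} \leq \|S\|^2 \sca{\xi,\xi}$ by \cite[Proposition 1.2]{Lan95}.
Ideals are hereditary, so $S$ preserves the condition $\sca{\xi,\xi} \in \ker \phi_\Bi$.
Consequently $\sigma(A)$ preserves $\ell$-terminal vectors.
Likewise, since $s_{\un{n}}(\xi) s_{\un{r}}(\eta)^*$ lowers each coordinate of the degree by at most $|\un{r}|$, we have
\begin{equation}\label{eq:shift}
s_{\un{n}}(\xi) s_{\un{r}}(\eta)^* Z_{\ell + |\un{r}|} \subseteq Z_\ell.
\end{equation}
Put
\[
\fN = \{f \in \NT(X) \mid \Lambda(f) Z_\ell = \{0\} \text{ for some } \ell\}.
\]

\begin{proposition}\label{P:embed}
The closure of $\fN$ is an ideal that meets $A$ trivially, and $\fN$ contains every $\Delta_F(a)$.
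In particular $\fI$ meets $A$ trivially.
\end{proposition}

\begin{proof}
The set $\fN$ is an algebraic left ideal.
By \eqref{eq:shift} it is stable under right multiplication by the elements $t_{u,\un{n}}(\xi) t_{u,\un{r}}(\eta)^*$, whose span is dense.
So $\overline{\fN}$ is an ideal.

We claim that $A$ acts faithfully on each $Z_\ell$.
Given $a \neq 0$, choose $\un{m}$ maximal subject to $\un{m} \leq \ell\un{1}$ and $\phi_{\un{m}}(a) \neq 0$; the degree $\un{0}$ satisfies both conditions.
Pick $\xi \in X_{\un{m}}$ with $\zeta := a\xi \neq 0$.
If $m_i < \ell$, then $\phi_{\un{m}+\Bi}(a) = 0$, and so
\[
\sca{\eta, \sca{\zeta,\zeta}\eta} = \sca{a\xi\eta, a\xi\eta} = 0 \quad \foral \eta \in X_\Bi.
\]
Thus $\zeta$ is $\ell$-terminal.
Also $a^*\zeta \neq 0$, because $\sca{\xi, a^*\zeta} = \sca{\zeta,\zeta}$.
This proves the claim, and so the $*$-homomorphism $A \to \L Z_\ell$ is isometric.
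If $f \in \fN$ and $\Lambda(f)$ vanishes on $Z_\ell$, then
\[
\|\pi_u(a) - f\| \geq \|\sigma(a)|_{Z_\ell}\| = \|a\| \quad \foral a \in A.
\]
Hence $\overline{\fN}$ meets $A$ trivially.

Finally let $a \in \I_F$, and let $\xi \in X_{\un{m}}$ be $1$-terminal.
By \eqref{eq:Fock},
\[
\Lambda(\Delta_F(a))\xi = \sum_{\un{n} \leq \un{1}_F \wedge \un{m}} (-1)^{|\un{n}|} a\xi =
\begin{cases}
a\xi & \text{if } \un{m} \perp F,\\
0 & \text{otherwise}.
\end{cases}
\]
In the first case $\sca{a\xi,a\xi}$ lies in $\bigcap_{i \in F} \ker \phi_\Bi$, since $a\xi$ is $1$-terminal.
It also lies in $\sca{X_{\un{m}}, aX_{\un{m}}} \subseteq \J_F$, and so $a\xi = 0$.
Thus $\Lambda(\Delta_F(a))$ vanishes on $Z_1$.
\end{proof}

\subsection{The uniqueness theorem}

We come to the induction described in the Introduction.

\begin{proposition}\label{P:max}
Every gauge-invariant ideal $\fK$ of $\NT(X)$ that meets $A$ trivially is contained in $\fI$.
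\end{proposition}

\begin{proof}
By Proposition \ref{P:cores} it suffices to show that $\fK \cap \B_{[\un{0},\un{m}]} \subseteq \fI$ for all $\un{m}$.
We use induction on $|\un{m}|$.
For $\un{m} = \un{0}$ the intersection is zero.
Let $\un{m} \neq \un{0}$, put $F = \supp \un{m}$, and take $f \in \fK \cap \B_{[\un{0},\un{m}]}$.

For $i \in F$ and $\xi \in X_\Bi$, the inclusion \eqref{eq:lower} and the inductive hypothesis give
\[
t_{u,\Bi}(\xi)^* f^* f \, t_{u,\Bi}(\xi) \in \fK \cap \B_{[\un{0},\un{m}-\Bi]} \subseteq \fI.
\]
Hence $f t_{u,\Bi}(\xi) \in \fI$, and \eqref{eq:right} yields $f \B_{(\un{0},\un{m}]} \subseteq \fI$.

Now write $f \in \pi_u(a) + \B_{(\un{0},\un{m}]}$ with $a \in A$.
Proposition \ref{P:solve}, applied to the representation of $X$ in $\NT(X)/\fK$, shows that $a \in \I_F$.
Since $\un{1}_F \leq \un{m}$, the element $g = f - \Delta_F(a)$ belongs to $\B_{(\un{0},\un{m}]}$.
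Therefore
\[
ff^* = fg^* + f\Delta_F(a)^* \in \fI,
\]
and so $f \in \fI$.
\end{proof}

\begin{theorem}[$\bZ_+^N$-GIUT]\label{T:GIUT}
Let $X$ be a strong compactly aligned product system over $\bZ_+^N$.
A CNP-representation $(\pi,t)$ induces a faithful representation of $\NO(X)$ if and only if $\pi$ is injective and $(\pi,t)$ admits a gauge action.
\end{theorem}

\begin{proof}
The ideal $\fK = \ker(\pi \times t)$ contains $\fI$, and faithfulness on $\NO(X)$ means that $\fK = \fI$.
If equality holds, then $\fK$ is gauge-invariant, and it meets $A$ trivially by Proposition \ref{P:embed}.
So $(\pi,t)$ admits a gauge action and $\pi$ is injective.
Conversely, these two conditions give $\fK \subseteq \fI$ by Proposition \ref{P:max}.
\end{proof}

\subsection{Co-universality and the Sims-Yeend relations}

Proposition \ref{P:max} does not require $\fK$ to contain $\fI$.
It therefore also gives the co-universal property of \cite[Theorem 4.1]{CLSV11} and \cite[Corollary 4.7]{DK21} for our systems.

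\begin{corollary}
Let $(\pi,t)$ be a Nica-covariant representation that admits a gauge action, with $\pi$ injective.
Then there is a canonical $*$-epimorphism $\ca(\pi,t) \to \NO(X)$, whose kernel is $(\pi \times t)(\fI)$.
\end{corollary}

\begin{proof}
By Proposition \ref{P:max} we have $\ker(\pi \times t) \subseteq \fI$.
\end{proof}

We next recall the relations of \cite{SY10}.
Put $K_{\un{0}} = A$, and for $\un{r} \neq \un{0}$ put
\[
K_{\un{r}} = \bigcap_{\un{0} \neq \un{n} \leq \un{r}} \ker \phi_{\un{n}} = \bigcap_{i \in \supp \un{r}} \ker \phi_\Bi.
\]
We view the module $\widetilde{X}_{\un{r}} = \bigoplus_{\un{m} \leq \un{r}} X_{\un{m}} K_{\un{r}-\un{m}}$ inside $\F(X)$.
A \emph{Sims-Yeend relation} is a finite sum $f = \sum_{\un{n}} \psi_{u,\un{n}}(k_{\un{n}})$, with $k_{\un{n}} \in \K X_{\un{n}}$, such that $\Lambda(f)$ vanishes on $\widetilde{X}_{\un{r}}$ for all sufficiently large $\un{r}$.
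Their algebra $\NO_X$ is the quotient of $\NT(X)$ by the ideal $\fI_{\mathrm{SY}}$ that these sums generate.
The following is \cite[Corollary 4.3]{DK21}.

\begin{corollary}
We have $\fI_{\mathrm{SY}} = \fI$, and so $\NO_X = \NO(X)$.
\end{corollary}

\begin{proof}
For an ideal $K$ of $A$, the submodule $X_{\un{m}} K$ consists of the $\xi \in X_{\un{m}}$ with $\sca{\xi,\xi} \in K$.
Hence $\widetilde{X}_{\un{r}} \subseteq Z_\ell$ for $\un{r} \geq \ell\un{1}$, and every $\ell$-terminal vector of degree $\un{m}$ lies in $\widetilde{X}_{\un{m} \vee \ell\un{1}}$.
So the Sims-Yeend relations are exactly the finite sums $\sum_{\un{n}} \psi_{u,\un{n}}(k_{\un{n}})$ that belong to $\fN$.
By Proposition \ref{P:embed} we get $\fI \subseteq \fI_{\mathrm{SY}} \subseteq \overline{\fN}$, and $\fI_{\mathrm{SY}}$ meets $A$ trivially.
Its generators are fixed by the gauge action, so Proposition \ref{P:max} gives $\fI_{\mathrm{SY}} \subseteq \fI$.
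\end{proof}

\begin{thebibliography}{99}

\bibitem{Bil23} B. Bilich,
\textit{Ideal structure of Nica-Toeplitz algebras},
arXiv:2310.03387.

\bibitem{CLSV11} T.M. Carlsen, N.S. Larsen, A. Sims and S.T. Vittadello,
\textit{Co-universal algebras associated to product systems, and gauge-invariant uniqueness theorems},
Proc.\ London Math.\ Soc.\ (3) \textbf{103} (2011), 563--600.

\bibitem{DeK23} J.A. Dessi and E.T.A. Kakariadis,
\textit{Equivariant Nica-Pimsner quotients associated with strong compactly aligned product systems},
arXiv:2310.04175.

\bibitem{DK21} A. Dor-On and E.T.A. Kakariadis,
\textit{Operator algebras for higher rank analysis and their application to factorial languages},
J.\ Anal.\ Math.\ \textbf{143} (2021), 555--613.

\bibitem{Fow02} N.J. Fowler,
\textit{Discrete product systems of Hilbert bimodules},
Pacific J.\ Math.\ \textbf{204} (2002), 335--375.

\bibitem{Fre23} A. Frei,
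\textit{Relative Cuntz-Pimsner algebras: classification of gauge-equivariant representations: a simple and complete picture},
arXiv:2301.03083.

\bibitem{HR97} A. an Huef and I. Raeburn,
\textit{The ideal structure of Cuntz-Krieger algebras},
Ergodic Theory Dynam.\ Systems \textbf{17} (1997), 611--624.

\bibitem{Kak16} E.T.A. Kakariadis,
\textit{A note on the gauge invariant uniqueness theorem for C*-correspondences},
Israel J.\ Math.\ \textbf{215} (2016), 513--521.

\bibitem{Kat04} T. Katsura,
\textit{On C*-algebras associated with C*-correspondences},
J.\ Funct.\ Anal.\ \textbf{217} (2004), 366--401.

\bibitem{Lan95} E.C. Lance,
\textit{Hilbert C*-modules. A toolkit for operator algebraists},
London Math.\ Soc.\ Lecture Note Ser.\ \textbf{210}, Cambridge University Press, 1995.

\bibitem{Pim97} M.V. Pimsner,
\textit{A class of C*-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\bZ$},
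Fields Inst.\ Commun.\ \textbf{12} (1997), 189--212.

\bibitem{Seh19} C.F. Sehnem,
\textit{On C*-algebras associated to product systems},
J.\ Funct.\ Anal.\ \textbf{277} (2019), 558--593.

\bibitem{SY10} A. Sims and T. Yeend,
\textit{C*-algebras associated to product systems of Hilbert bimodules},
J.\ Operator Theory \textbf{64} (2010), 349--376.

\end{thebibliography}

\end{document}
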